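# Large gap asymptotics on any number of intervals: the constants for the sine, Airy and Bessel kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the probability that the sine process has no points in a union of $n$ large intervals, including the multiplicative constant, for every $n$. This completes the 1997 formula of Deift, Its and Zhou and proves the formula conjectured by Fahs and Krasovsky. The same proof gives the corresponding results for the Airy and Bessel processes. No Diophantine or ergodicity assumption is needed.

## 1. Introduction

Let $P(A)=\det(1-K)_{L^2(A)}$, where $K(x,y)$ is one of
$$\frac{\sin(x-y)}{\pi(x-y)},\qquad \frac{\operatorname{Ai}(x)\operatorname{Ai}'(y)-\operatorname{Ai}'(x)\operatorname{Ai}(y)}{x-y},\qquad \frac{J_\alpha(\sqrt x)\sqrt yJ_\alpha'(\sqrt y)-\sqrt xJ_\alpha'(\sqrt x)J_\alpha(\sqrt y)}{2(x-y)},$$
with $\alpha>-1$. Lists of three items always refer to these kernels in this order. We study $P(sJ)$ as $s\to\infty$, where $J$ is a finite union of intervals.

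### 1.1. Previous results

Put $c_0=\frac1{12}\log2+3\zeta'(-1)$, and let $\mathsf G$ be the Barnes function. For a single interval, as $t\to\infty$,
$$\begin{aligned}
\log P_{\rm sine}((-t,t))&=-\tfrac12t^2-\tfrac14\log t+c_0+o(1),\\
\log P_{\rm Airy}((-t,\infty))&=-\tfrac1{12}t^3-\tfrac18\log t+\tfrac1{24}\log 2+\zeta'(-1)+o(1),\\
\log P_{\rm Bessel}((0,t))&=-\tfrac14t+\alpha\sqrt t-\tfrac{\alpha^2}4\log t+\log\frac{\mathsf G(1+\alpha)}{(2\pi)^{\alpha/2}}+o(1).
\end{aligned}\tag{1}$$
These were proved in [Kr, Eh1, DIKZ], [DIK, BBD] and [Eh2, DKV], respectively. We use them as input.

For several intervals, the best results known to me are the following.

* **Sine.** After Widom [Wi], Deift, Its and Zhou [DIZ] found the leading term and the theta-function oscillations. Their coefficient of $\log s$ is an unevaluated time average. Their error is $o(\log s)$ in general, and an undetermined constant plus $O(1/s)$ under a Diophantine condition. Fahs and Krasovsky [FK] found the coefficient and the constant for two intervals. They proposed the general formula in a footnote following their Theorem 1. Xu, Zhang and Zhao [XZZ] extended [DIZ] to the confluent hypergeometric kernel, leaving the averages in higher genus and the constant open.
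* **Airy.** For two intervals, Krasovsky and Maroudas [KM] found the asymptotics with the constant; see also [BCL1].
* **Bessel.** Blackstone, Charlier and Lenells [BCL2] treated any number of intervals. They evaluated the logarithmic term under an ergodicity assumption, and reduced the remainder to a constant plus $o(1)$ under a Diophantine assumption. The constant was undetermined even for two intervals.

### 1.2. Notation

Let $J=J_*\cup I_1\cup\dots\cup I_n$, with pairwise disjoint closures, where the $I_j=(a_j,b_j)$ are bounded and ordered from left to right. The set $J_*$ and the remaining data are given in the table. For the sine kernel $n\ge1$, and for the Bessel kernel $J\subset(0,\infty)$.

| | sine | Airy | Bessel |
|---|---|---|---|
| $J_*$ | $\emptyset$ | $(e_0,\infty)$, $e_0<0$ | $(0,e_0)$ |
| $d$ | $2$ | $3$ | $1$ |
| $g_0(z)$, $\pm\operatorname{Im}z>0$ | $\mp iz$ | $-\frac23z^{3/2}$ | $(-z)^{1/2}$ |
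| $(g')^2$ | $-q^2/p$ | $q^2/p$ | $-q^2/(4p)$ |
| $\deg q$ | $n$ | $n+1$ | $n$ |
| genus $m$ | $n-1$ | $n$ | $n$ |

The large parameter is $\lambda=s^{d/2}$. The *endpoints* are the $a_j$, the $b_j$ and, when present, $e_0$. Put $\varepsilon_e=1$ if $J$ lies immediately to the right of the endpoint $e$, and $\varepsilon_e=-1$ otherwise. Let $p(z)=\prod_e(z-e)$.

Let $S=\mathbb R\setminus J$, or $S=(0,\infty)\setminus J$ for Bessel. Its components are called *bands*. Let $G_0,\dots,G_m$ be the components of $\mathbb R\setminus S$, where $G_0=I_1$ for sine and $G_0$ is the unbounded component otherwise. Our base point $e_*$ is $b_1$ for sine and $e_0$ otherwise.

The Riemann surface $X$ of $\sqrt p$ consists of two copies of $\mathbb C\setminus S$. For $1\le j\le m$, let $\mathfrak b_j$ be the loop on the first sheet that goes from $G_0\cap J$ to $G_j$ through the upper half-plane and returns through the lower one. Let $\mathfrak a_j$ be the lift of $\overline{G_j}$, oriented so that $\mathfrak a_j\cdot\mathfrak b_j=1$. Let $v=(v_j)$ be the normalized holomorphic differentials and $\tau$ their period matrix. Put
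$$\theta(\omega)=\sum_{l\in\mathbb Z^m}e^{\pi i\,l\cdot\tau l+2\pi i\,l\cdot\omega},$$
with $\theta=1$ if $m=0$. The matrix $\tau$ is purely imaginary, so $\theta>0$ on $\mathbb R^m$ by Poisson summation.

Let $dg$ be the differential of the second kind with zero $\mathfrak a$-periods, poles only over $\infty$, and $g'=g_0'+O(|z|^{-3/2})$ on the first sheet. It has the form shown in the table, which defines the real monic polynomial $q$. We have $\int_{I_j}dg=0$ for all $j$; for the sine kernel and $j=1$ this follows from the residue theorem.

For Bessel, let $dh$ be the differential of the third kind with zero $\mathfrak a$-periods and residues $\frac12,-\frac12$ at the points over $0$ on the first and second sheets. For the other kernels put $\alpha=0$ and $h=0$.

Define $g,h$ in each half-plane of the first sheet by integration from $e_*$. For Bessel, define $h_0$ by $h(z)=\frac12\log z+h_0+o(1)$ as $z\to0$. Finally, set
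$$\varphi=\lambda g+\alpha h,\qquad \omega_j=\frac1{2\pi i}\oint_{\mathfrak b_j}d\varphi\in\mathbb R,$$
$$w=\frac1d\sum_e e\operatorname*{Res}_{z=e}g'(z)^2,\qquad W=\lambda^2w+\alpha\lambda g(0)+\tfrac12\alpha^2h_0.$$
The terms containing $\alpha$ occur only for Bessel.

### 1.3. The result

**Theorem.** *For each of the three kernels and every $J$ as above, as $s\to\infty$,*
$$\begin{aligned}\log P(sJ)={}&W-\beta\log s+\log\frac{\theta(\omega)}{\theta(0)}+\frac14\sum_{\substack{e<e'\\ \varepsilon_e=\varepsilon_{e'}}}\log(e'-e)\\&-\frac18\sum_e\log|q(e)|+nc_0+C+O(\lambda^{-1}),\end{aligned}\tag{2}$$
*locally uniformly in the endpoints, where*

| | $\beta$ | $C$ |
|---|---|---|
| sine | $n/4$ | $0$ |
| Airy | $(3n+1)/8$ | $\zeta'(-1)-\frac1{12}\log2$ |
| Bessel | $(n+2\alpha^2)/8$ | $\log\mathsf G(1+\alpha)-\frac\alpha2\log2\pi+\frac{n+2\alpha^2}4\log2$ |

The sine case is the formula conjectured in [FK]. The constant is new for $n\ge3$ (sine), $n\ge2$ (Airy) and $n\ge1$ (Bessel). The theorem also evaluates the logarithmic coefficient of [DIZ], and removes the arithmetic hypotheses of [DIZ] and [BCL2]. For two intervals, (2) agrees with [FK] and [KM]. We do not treat Airy or Bessel configurations without the edge interval $J_*$.

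### 1.4. Method

We transplant the proof of Thomae's formula given by Enolski and Grava [EG], which follows Nakayashiki and Thomae. That proof compares the algebraic and theta-functional forms of the Szegő kernel. It then uses Fay's identity, Rauch's formulas and the heat equation to recognize an exact derivative in the branch points, and fixes the constant by pinching the cuts. Here the same scheme integrates the endpoint derivatives of a Fredholm determinant.

The steepest descent analysis follows [DIZ], with the outer parametrix written through the Szegő kernel as in Korotkin [Ko]. Differentiating in the endpoints and separating the gaps are ideas of [FK, KM]. Related constants for multi-cut matrix models with soft edges were found in [CGM, CFWW].

In our computation the residual oscillations are, up to a small error, the derivative of an explicit function $Q=O(\lambda^{-1})$. So no averaging is needed and no small divisors arise. Corrections of this shape are familiar from multi-cut expansions [BG].

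## 2. Identities on the Riemann surface

At an endpoint $e$ we use the local coordinate $\xi=(\varepsilon_e(z-e))^{1/2}$, with $\operatorname{Re}\xi>0$ on the first sheet. Write
$$\varphi_e:=\int_e^zd\varphi=k_e\xi+k_{e,3}\xi^3+\cdots,\qquad \int_e^zv=v_e\xi+v_{e,3}\xi^3+\cdots .$$
Lemma 4 will show that $k_e>0$ for large $\lambda$. Put $\nabla_e=v_e\cdot\nabla_\omega$ and $\partial_e=\partial/\partial e$. When $e$ is fixed we write $\varepsilon=\varepsilon_e$. Unless another argument is shown, $\theta$ and its derivatives are evaluated at $\omega$.

Let $E$ be the prime form and $B=d\,d\log E$ the normalized bidifferential. Let $B_{ee'}$ be its value at $(e,e')$ in the coordinates $\xi,\xi'$. For $e'=e$ we first subtract $(\xi-\xi')^{-2}$.

The Szegő kernel is
$$\mathcal S_\omega(z,y)=\frac{\theta(\omega+\int_y^zv)}{\theta(\omega)E(z,y)},$$
with the sign chosen so that $\mathcal S_\omega\sim\sqrt{dz\,dy}/(z-y)$ on the diagonal. We use two classical facts:
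$$-\mathcal S_\omega(z,y)\mathcal S_\omega(y,z)=B(z,y)+\sum_{j,l}\frac{\partial^2\log\theta}{\partial\omega_j\partial\omega_l}v_j(z)v_l(y),\tag{3}$$
$$\mathcal S_0(z,y)=\frac12\left(\frac{\gamma(z)}{\gamma(y)}+\frac{\gamma(y)}{\gamma(z)}\right)\frac{\sqrt{dz\,dy}}{z-y},\qquad\gamma^4=\pm\prod_e(z-e)^{\varepsilon_e}.\tag{4}$$
Here $\gamma$ is analytic in $\mathbb C\setminus S$ and positive on $\mathbb R\setminus S$, so $\gamma_+=i\gamma_-$ on the bands. Identity (3) is [Fay, Cor. 2.12]. For (4) see [Fay, p. 13], or [EG, Theorem 4.1] with $N=2$. Our homology basis is the standard one in which the partition into alternate branch points has characteristic zero [Mu, Ch. IIIa].

### 2.1. The outer parametrix

Let $\sigma_3=\operatorname{diag}(1,-1)$ and
$$Y=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad L=\begin{pmatrix}1&0\\1&1\end{pmatrix},\quad V=LYL=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad U_\varepsilon=\frac1{\sqrt2}\begin{pmatrix}1&\varepsilon i\\\varepsilon i&1\end{pmatrix}.$$

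**Lemma 1.** *For each $\omega\in\mathbb R^m$ there is a matrix $N$, analytic in $\mathbb C\setminus\mathbb R$, with $\det N=1$ and $N(i)=I$, such that:*

* *$N_+=N_-Y$ on the bands, and $N_+=N_-e^{-2\pi i\omega_j\sigma_3}$ on $G_j$, where $\omega_0=0$;*
* *$N=O(|z-e|^{-1/4})$ at each endpoint, and $N=O(|z|^{1/4})$ at infinity;*
* *for $z,y$ in the upper half-plane,*
$$\bigl(N(y)^{-1}N(z)\bigr)_{11}\frac{\sqrt{dz\,dy}}{z-y}=\mathcal S_\omega(z,y).\tag{5}$$

*Proof.* The matrix $N_0=\gamma^{-\sigma_3}U_1$ has jump $Y$ on the bands and no other jump. Put $u_1(z)=-u_2(z)=\int_{e_*}^zv$ in each half-plane, and
$$T_{jl}(y,z)=\bigl(N_0(y)^{-1}N_0(z)\bigr)_{jl}\,\frac{\theta(0)\,\theta(\omega+u_l(z)-u_j(y))}{\theta(\omega)\,\theta(u_l(z)-u_j(y))}.$$
By (4), up to a constant phase, this is $(z-y)\mathcal S_\omega/\sqrt{dz\,dy}$ with $z$ on sheet $l$ and $y$ on sheet $j$. The prime form vanishes only on the diagonal. Hence $T(y,\cdot)$ has no poles, has the stated growth, and satisfies $T(y,y)=I$.

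On the bands $u_{1+}+u_{1-}\in\mathbb Z^m$. On $G_j$, $j\geq1$, the difference $u_{1+}-u_{1-}$ is the $j$th column of $\tau$, and on $G_0$ it is zero. Quasi-periodicity of $\theta$ gives the stated jumps.

Take $N=T(i,\cdot)$. Liouville's theorem gives $\det N=1$ and $T(y,z)=N(y)^{-1}N(z)$. ∎

The matrix $M=Ne^{\varphi\sigma_3}$ has jump $Y$ on the bands and no jump on $J$. For Bessel, $Mz^{-\alpha\sigma_3/2}$ is analytic across $(-\infty,e_0)$.

Near $e$ put $N_e=Me^{-\varphi_e\sigma_3}$. In each half-plane it equals $N$ times a constant diagonal unitary matrix. Its jump and growth imply that its columns have the form
$$N_e=\xi^{-1/2}\bigl(\mu^e(\xi),\ \varepsilon i\,\mu^e(-\xi)\bigr),\qquad \mu^e(\xi)=\sum_{j\ge0}\mu^e_j\xi^j.\tag{6}$$

**Lemma 2.** *Put $d_j=2\varepsilon i\det(\mu_j^e,\mu_0^e)$. Then*
$$d_1=1,\qquad d_2=\nabla_e\log\theta,\qquad d_3=\frac{\nabla_e^2\theta}{2\theta}+\frac{B_{ee}}2,\tag{7}$$
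$$\frac{4\det(\mu_0^e,\mu_0^{e'})^2}{(e-e')^2}=B_{ee'}+\nabla_e\nabla_{e'}\log\theta\qquad(e'\ne e),\tag{8}$$
$$B_{ee}+\frac{\nabla_e^2\theta(0)}{\theta(0)}=\frac12\sum_{e'\ne e}\frac{\varepsilon_{e'}}{e-e'}.\tag{9}$$

*Proof.* By (5) and (6), in local coordinates at $e$,
$$\mathcal S_\omega(\xi,\xi')=\frac{2\varepsilon i\det(\mu^e(\xi),\mu^e(-\xi'))}{\xi^2-\xi'^2}.$$
Thus $\mathcal S_\omega(\xi,0)=d_1/\xi+d_2+d_3\xi+\cdots$. Compare this with the definition of $\mathcal S_\omega$, using $1/E(\xi,0)=\xi^{-1}(1+\frac12B_{ee}\xi^2+\cdots)$. This gives (7).

For (8), insert (5) and (6) in (3) and let $z\to e$, $y\to e'$, using $dz=2\varepsilon\xi\,d\xi$. The diagonal factors relating $N$ to $N_e$ and $N_{e'}$ cancel in the product.

Finally, (4) gives
$$\mathcal S_0(\xi,0)=\xi^{-1}+\frac\xi4\sum_{e'\neq e}\frac{\varepsilon_{e'}}{e-e'}+\cdots.$$
Comparison with the theta-functional expansion at $\omega=0$ gives (9). ∎

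### 2.2. Variation of the endpoints

Let $\beta_0$ be $0$, $\frac1{16}$, $\frac1{16}-\frac{\alpha^2}4$ for the three kernels, and define
$$F=W+\log\frac{\theta(\omega)}{\theta(0)}+\frac18\sum_{e<e'}\varepsilon_e\varepsilon_{e'}\log(e'-e)-\frac18\sum_e\log k_e+\beta_0\log s,$$
$$Q=-\frac18\sum_e\frac{\nabla_e\log\theta(\omega)}{k_e}.$$

Both depend only on the set $sJ$. Indeed, under $(s,J)\mapsto(s/t,tJ)$, the numbers $k_e$ and $v_e$ are multiplied by $t^{-1/2}$, and $h_0$ decreases by $\frac12\log t$. The quantities $\tau,\omega,\lambda^2w,\lambda g(0)$ do not change. So $Q$ is unchanged, and $F$ changes by $\bigl(\frac1{16}(\sum\varepsilon_e)^2-\frac{\alpha^2}4-\beta_0\bigr)\log t=0$.

**Lemma 3.** *At fixed $s$,*
$$\varepsilon\partial_eF=\frac{k_e^2}4+\frac{k_e}2\nabla_e\log\theta+\frac{\nabla_e^2\theta}{4\theta}+\frac{B_{ee}}4-\frac{3k_{e,3}}{16k_e}-\frac1{16}\sum_{e'}\frac{k_e}{k_{e'}}B_{ee'},\tag{10}$$
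*where the sum includes $e'=e$.*

*Proof.* We first derive Rauch's formulas in our normalization. Let $\eta=d(\eta_e\xi+\eta_{e,3}\xi^3+\cdots)$ be one of $dg,dh,d\varphi,v_j$. Its $\mathfrak a$-periods and principal parts do not depend on $e$. At fixed $z$ we have $\varepsilon\partial_e\xi=-1/(2\xi)$, so near $e$
$$\varepsilon\partial_e\eta=\Bigl(\frac{\eta_e}{2\xi^2}+\varepsilon\partial_e\eta_e-\frac32\eta_{e,3}+O(\xi^2)\Bigr)d\xi .$$
This differential has no other poles and has zero $\mathfrak a$-periods. It therefore equals $\frac12\eta_eB(\cdot,e)$. Using also $\oint_{\mathfrak b_j}B=2\pi iv_j$, we obtain
$$\varepsilon\partial_e\eta_{e'}=\tfrac12\eta_eB_{ee'}+\tfrac32\eta_{e,3}\mathbf 1_{e'=e},\qquad \varepsilon\partial_e\omega=\tfrac12k_ev_e,\qquad\varepsilon\partial_e\tau=\pi i\,v_ev_e^{T}.\tag{11}$$

By (11) and the heat equation,
$$\varepsilon\partial_e\log\theta(\omega)=\frac{k_e}2\nabla_e\log\theta+\frac{\nabla_e^2\theta}{4\theta},\qquad \varepsilon\partial_e\log\theta(0)=\frac{\nabla_e^2\theta(0)}{4\theta(0)}.$$
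By (9), the double sum in $F$ and $-\log\theta(0)$ together contribute $B_{ee}/4$. By (11), the term $-\frac18\sum\log k_{e'}$ gives the last two terms of (10).

It remains to show that $\varepsilon\partial_eW=k_e^2/4$. Write $k_e=\lambda\kappa_e+\alpha\tilde\kappa_e$, where $\kappa_e$ and $\tilde\kappa_e$ come from $g$ and $h$. Then $\operatorname{Res}_e(g')^2=\varepsilon\kappa_e^2/4$. The form $\frac14\sum_e\varepsilon_e\kappa_e^2\,de$ is closed by (11), and its coefficients are homogeneous of degree $d-1$. By Euler's identity it equals the differential of $w$.

For Bessel, integrate $\varepsilon\partial_e\eta=\frac12\eta_eB(\cdot,e)$ between the two points over $0$, along the lift of $[0,e_0]$ indented at $e_0$. The integral of $B$ along this path is $2\,dh$. Hence $\varepsilon\partial_eg(0)=\frac12\kappa_e\tilde\kappa_e$ and $\varepsilon\partial_eh_0=\frac12\tilde\kappa_e^2$, as required. ∎

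## 3. Uniform Riemann–Hilbert analysis

We work in two regimes simultaneously.

* **(I)** The configuration $J$ ranges over a compact set of admissible configurations. We put $\delta=1$ and call all endpoints *moving*.
* **(II)** $I_j=(x_j-\delta,x_j+\delta)$, where $J_*$ and the $x_j$ are fixed and $0<\delta\le\delta_0$, with $\delta_0$ small. The moving endpoints are the $x_j\pm\delta$.

Put $\delta_e=\delta$ for moving endpoints and $\delta_{e_0}=1$. We assume that
$$\nu=\frac1{\lambda\delta}$$
is sufficiently small. Implied constants are independent of $\lambda$ and $\delta$, except in statements made for fixed $s$.

Around each band we open a lens. Its lips are straight segments or rays that leave the endpoints at angle $\pi/4$ to the band.

### 3.1. Estimates

In regime (II), let $g_*,h_*$ be the functions $g,h$ of the configuration $J_*$, with $g_*=g_0$ for sine. Put $\rho_j=i\,g_{*+}'(x_j)>0$.

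**Lemma 4.** *There is $r>0$ such that the discs $\mathcal U_e=\{|z-e|<r\delta_e\}$ have disjoint closures and the following hold.*

1. *$k_e\asymp\lambda\delta_e^{1/2}$ and $k_{e,3}/k_e=O(1/\delta_e)$. In $\mathcal U_e$, the function $\varphi_e^2$ is conformal and $|\varphi_e/(k_e\xi)-1|<1/10$.*
2. *On the lips, $\operatorname{Re}\varphi\ge c\lambda|\operatorname{Im}z|(1+|z|)^{-1/2}-O(1)$, with $c>0$.*
3. *$v_e=O(\delta^{-1/2})$ and $v_{e,3}=O(\delta^{-3/2})$. The function $\log\theta$ and each of its derivatives are uniformly bounded on $\mathbb R^m$.*
4. *$N=O((1+|z|)^{1/4})$ outside the discs, and $\mu_0^e=O(\delta_e^{1/4})$.*
5. *In regime (II),*
$$k_{x_j\pm\delta}=\lambda\rho_j\sqrt{2\delta}\,\bigl(1+O(\delta+\lambda^{-1})\bigr).\tag{12}$$
*As $\delta\to0$, $\theta\to1$ uniformly on $\mathbb R^m$. Moreover $w$ and, when relevant, $g(0),h_0,\kappa_{e_0},\tilde\kappa_{e_0}$ tend to their values for $J_*$, with $w=0$ for $J_*=\emptyset$.*

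*Proof.* **Positivity.** The function $\operatorname{Re}g$ is continuous, harmonic off $S$, and zero on $S$. The function $\operatorname{Re}g_0$ is subharmonic in $\mathbb C$ and zero on $S$. Their difference tends to $0$ at infinity. By the minimum principle, $\operatorname{Re}g\ge\operatorname{Re}g_0$.

For Bessel, $-2\operatorname{Re}h$ is the Green function of $\mathbb C\setminus S$ with pole at $0$. It is uniformly bounded on the lips, because $S$ contains a fixed half-line. The explicit form of $g_0$ now gives assertion 2.

Also $\operatorname{Re}g(e+it)\ge ct$ for small $t>0$, which forces $\kappa_e>0$. In regime (I), the other assertions follow by compactness, since $N$ depends continuously on $J$ and on $\omega\in\mathbb R^m/\mathbb Z^m$. From now on we are in regime (II).

**The phase.** Let $t_j(z)=((z-x_j)^2-\delta^2)^{1/2}\sim z$. Since $\int_{I_j}dg=0$, the polynomial $q$ has a zero $z_j\in I_j$. In the upper half-plane,
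$$g'(z)=A(z)\prod_j\frac{z-z_j}{t_j(z)}.$$
For sine and Bessel, $A=g_*'$. For Airy, the condition at infinity gives
$$A=-\frac{z-z_0}{\sqrt{z-e_0}},\qquad z_0=\frac{e_0}2+\sum_j(x_j-z_j)=\frac{e_0}2+O(\delta),$$
and $g_*'$ is the same expression with $z_0=e_0/2$. Likewise, $h'$ is a constant $1+O(\delta)$ times $h_*'\prod(z-\tilde z_j)/t_j$, with $\tilde z_j\in I_j$.

Near $x_j$ we therefore have
$$g'=-i\rho_j\frac{z-z_j}{t_j(z)}\bigl(1+O(\delta+|z-x_j|)\bigr),$$
where the last factor is analytic. The condition $\int_{I_j}dg=0$ gives $z_j=x_j+O(\delta^2)$. These formulas imply (12), assertion 1 for small $r$, and the convergence of $g(0),h_0,\kappa_{e_0},\tilde\kappa_{e_0}$. They also imply the convergence of $w=(2\pi id)^{-1}\oint z\,g'(z)^2dz$, where the integral is over a large circle.

**The theta function.** As $\delta\to0$, the $\mathfrak a$-periods of $z^l\,dz/\sqrt p$, $0\le l<m$, tend to residues at $m$ distinct points $x_j$. The limit is a Vandermonde matrix times an invertible diagonal matrix. Hence the polynomials $\sqrt p\,v_j/dz$ converge, which gives the bounds on $v_e$ and $v_{e,3}$.

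For every real unit vector $a$, the limit of $a\cdot v$ has a nonzero residue. Since
$$a\cdot(\operatorname{Im}\tau)a=\frac i2\int_X(a\cdot v)\wedge\overline{(a\cdot v)},$$
Fatou's lemma and compactness of the unit sphere show that the least eigenvalue of $\operatorname{Im}\tau$ tends to infinity. So $\theta\to1$ on $\mathbb R^m$, with all derivatives.

**The matrix $N$.** Let $N_*$ be the matrix of Lemma 1 for $J_*$. For sine, take $N_*=I$ in the upper half-plane and $N_*=Y^{-1}$ in the lower one. Let $D_j$ be the diagonal jump of $N$ on $I_j$. The matrix $Y_j=Y^{-1}D_j$ is unitary and $Y_j^2=-I$. Hence
$$\Gamma_j(z)=\exp\Bigl(\frac{Y_j}{4i}\log\frac{z-b_j}{z-a_j}\Bigr)$$
has jump $Y_j$ on $I_j$ and fourth-root singularities. It is uniformly bounded outside the discs $\mathcal U_e$, and equals $I+O(\delta)$ on a small fixed circle about $x_j$.

Inside that circle, put $\tilde N=N_*\Gamma_j$ above the real axis and $\tilde N=N_*Y\Gamma_jY^{-1}$ below it. Outside all these circles put $\tilde N=N_*$. Then $\tilde N$ has the jumps of $N$, together with jumps $I+O(\delta)$ on fixed circles.

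The small-norm theorem and Liouville's theorem give $N=C_1(I+O(\delta))\tilde N$. The constant matrix $C_1$ is bounded because $N(i)=I$. This proves the bound on $N$. The bound on $\mu_0^e$ follows from (6) and the maximum principle in $\xi$. ∎

Combining Lemma 4 with (8) and (9) gives, for all $e,e'$,
$$B_{ee'}=O(1/\delta).\tag{13}$$

### 3.2. The Riemann–Hilbert problem

In this subsection $s$ is fixed. We have $P(sJ)=\det(1-K_s)_{L^2(J)}>0$, where
$$K_s(x,y)=sK(sx,sy)=\frac{\det(\psi_0(y),\psi_0(x))}{2\pi i(x-y)}.$$
Here $\psi_0$ is the first column of the following matrix $\Psi_0$, which has determinant one.

* **Sine.** $\Psi_0=e^{-i\lambda z\sigma_3}L$ above the real axis, and $\Psi_0=e^{-i\lambda z\sigma_3}LV^{-1}$ below it.
* **Airy.** Let $y_l(t)=e^{2\pi il/3}\operatorname{Ai}(e^{2\pi il/3}t)$. The columns are $\sqrt{2\pi}e^{-\pi i/4}(y(sz),y'(sz))^T$, with $y=y_0,-y_2$ above and $y=y_0,y_1$ below.
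* **Bessel.** Let $t=\lambda\sqrt z$. The columns are $(y(t),-\pi it\,y'(t))^T$, with $y=J_\alpha,\frac12H^{(1)}_\alpha$ above and $y=J_\alpha,-\frac12H^{(2)}_\alpha$ below.

In each case $\Psi_{0+}=\Psi_{0-}V$ on $S\cup J$. For Bessel, $\Psi_0z^{-\alpha\sigma_3/2}$ has no jump on the negative axis.

We use the standard theory of integrable operators [DIZ, Lemmas 2.8 and 2.12]; see [KM, §3] and [BCL2, §2] for Airy and Bessel. It gives a matrix $Z$ of determinant one, analytic off $\bar J$ and tending to $I$ at infinity, with
$$Z_+=Z_-\Psi_{0-}V^{-1}\Psi_{0-}^{-1}\quad\text{on }J.$$
The matrix $\Psi=Z\Psi_0$ has jump $V$ on the bands, no jump on $J$, and at most logarithmic singularities at the endpoints. For Bessel, $\Psi z^{-\alpha\sigma_3/2}$ is analytic across $(-\infty,e_0)$, including at $0$.

The first column $\psi$ of $\Psi$ is analytic at the endpoints, and the kernel of $K_s(1-K_s)^{-1}$ on $J$ is
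$$\mathcal R(x,y)=\frac{\det(\psi(y),\psi(x))}{2\pi i(x-y)}.\tag{14}$$
Consequently,
$$\varepsilon\partial_e\log P(sJ)=\mathcal R(e,e)=\frac{\det(\psi(e),\psi'(e))}{2\pi i}.\tag{15}$$

Let $\Phi=\Psi L^{-1}$ in the upper halves of the lenses, $\Phi=\Psi L$ in the lower halves, and $\Phi=\Psi$ elsewhere. Then $\Phi$ has jump $Y$ on the bands and $L$ on the lips, oriented from left to right. The classical asymptotics of $\Psi_0$ give $\Phi e^{-\lambda g_0\sigma_3}=O(|z|^{1/4})$ at infinity.

### 3.3. Local parametrices and the error

We use the Bessel model of [KMVV]. With $\mathsf I_l,\mathsf K_l$ the modified Bessel functions, put
$$H_\varepsilon(t)=\begin{pmatrix}\mathsf I_0(t)&\frac{\varepsilon i}\pi \mathsf K_0(t)\\ \pi\varepsilon i\,t\,\mathsf I_1(t)&t\,\mathsf K_1(t)\end{pmatrix}.$$
In $\mathcal U_e$, the matrix $H_\varepsilon(\varphi_e)$ has jump $V$ on the band and no other jump. Let $\hat H_e$ be this matrix multiplied by $L^{\mp1}$ in the lens, as in the definition of $\Phi$. On $\partial\mathcal U_e$ we have $|\varphi_e|\asymp\lambda\delta_e$, and
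$$\hat H_e=(\pi\varphi_e)^{-\sigma_3/2}\left[I-\frac{\varepsilon i}{8\varphi_e}\begin{pmatrix}0&1\\3&0\end{pmatrix}+O(\varphi_e^{-2})\right]U_\varepsilon e^{\varphi_e\sigma_3}.$$

Put $A_e=N_eU_\varepsilon^{-1}(\pi\varphi_e)^{\sigma_3/2}$. By (6), its columns are
$$f=\Bigl(\frac{\pi\varphi_e}{2\xi}\Bigr)^{1/2}\bigl(\mu^e(\xi)+\mu^e(-\xi)\bigr),\qquad \hat f=-\varepsilon i\,\frac{\mu^e(\xi)-\mu^e(-\xi)}{(2\pi\varphi_e\xi)^{1/2}}.\tag{16}$$
They are power series in $\xi^2$, so $A_e$ is analytic in $\mathcal U_e$. Write $f_e=\sqrt{2\pi k_e}\,\mu_0^e$ for the value of $f$ at $e$.

Let $\Pi=A_e\hat H_e$ in $\mathcal U_e$, and $\Pi=M$ outside the discs. On $\partial\mathcal U_e$,
$$A_e\hat H_eM^{-1}=I+\Delta_e+O((\lambda\delta_e)^{-2}),\qquad\Delta_e=O((\lambda\delta_e)^{-1}),$$
where
$$\Delta_e=-\frac{\varepsilon i}8A_e\begin{pmatrix}0&1/(\pi\varphi_e^2)\\3\pi&0\end{pmatrix}A_e^{-1}.\tag{17}$$
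This matrix is meromorphic in $\mathcal U_e$, with polar part
$$\Delta_e^{\rm pol}(z)=-\frac{i\,f_e\det(f_e,\cdot)}{8\pi k_e^2(z-e)}.\tag{18}$$

We seek $R$, tending to $I$ at infinity, such that $R\Pi$ has the jumps of $\Phi$. Its jump $I+\Omega$ lives on the clockwise circles $\partial\mathcal U_e$ and on the lips outside the discs. On the circles it is $A_e\hat H_eM^{-1}$. On the lips it is $MLM^{-1}=I+O((1+|z|)^{1/2}e^{-2\operatorname{Re}\varphi})$.

Let $\Delta$ equal $\Delta_e$ on $\partial\mathcal U_e$ and $0$ on the lips. Lemma 4 gives
$$\|\Omega\|_\infty=O(\nu),\qquad\|\Omega\|_1=O(\delta\nu),\qquad\|\Omega\|_2^2+\|\Omega-\Delta\|_1=O(\delta\nu^2).$$
The fixed circle around $e_0$ obeys these bounds because $\lambda^{-1}=\delta\nu$ and $\lambda^{-2}\le\delta\nu^2$.

The contour is a union of a bounded number of circles, segments and rays. Its Cauchy operators are therefore bounded on $L^2$ uniformly in $\delta$ [Da]. So $R$ exists for small $\nu$, with $\|R_--I\|_2=O(\|\Omega\|_2)$ and
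$$R(z)=I+\frac1{2\pi i}\int\frac{\Omega+(R_--I)\Omega}{y-z}\,dy.$$

A moving endpoint $e$ is at distance at least $r\delta$ from the contour. Hence $R(e)=I+O(\nu)$ and $R'(e)=O(\nu/\delta)$. Evaluating the integral of $\Delta$ by residues gives
$$R(e)^{-1}R'(e)=R_1'(e)+O(\nu^2/\delta),\qquad R_1=\sum_{e'}\Delta^{\rm pol}_{e'}-\Delta_e\quad\text{in }\mathcal U_e.\tag{19}$$

Finally, $\Phi(R\Pi)^{-1}$ has no jumps, has only removable singularities, and is $O(|z|^{1/2})$ at infinity for fixed $s$. Thus $\Phi=C_2R\Pi$ for a constant matrix $C_2$ of determinant one. This constant cancels in (14) and (15).

## 4. The endpoint derivative

**Proposition 5.** *In both regimes, for every moving endpoint $e$,*
$$\partial_e\bigl(\log P(sJ)-F-Q\bigr)=O\Bigl(\frac1{\lambda\delta^2}\Bigr),\qquad Q=O\Bigl(\frac1{\lambda\delta}\Bigr).$$

*Proof.* Put $x=\xi^2=\varepsilon(z-e)$ and $k=k_e$, and let a dot denote $d/dx$ at $x=0$. In $\mathcal U_e$ we have $\psi=C_2R\chi$, where
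$$\chi=\mathsf I_0(\varphi_e)f+\pi\varepsilon i\,\varphi_e\mathsf I_1(\varphi_e)\hat f.$$
Lemma 4 gives $|f_e|^2=O(1/\nu)$. So (15) and (19) yield
$$\varepsilon\partial_e\log P(sJ)=\frac{\det(f_e,\dot\chi)+\det(f_e,\dot R_1f_e)}{2\pi\varepsilon i}+O(\nu/\delta).\tag{20}$$
From (16) and $d_1=1$,
$$\det(f_e,f)=\pi\varepsilon i\,kd_2\,x+O(x^2),\qquad\det(f_e,\hat f)=1+\Bigl(d_3-\frac{k_{e,3}}{2k}\Bigr)x+O(x^2).\tag{21}$$
There are three contributions to (20).

*The leading part.* Since $\dot\chi=\dot f+\frac14k^2f_e+\frac12\pi\varepsilon i\,k^2\hat f(e)$, the first determinant contributes
$$\frac{k^2}4+\frac k2\nabla_e\log\theta.$$

*The term $\Delta_e^{\rm pol}-\Delta_e$ in $R_1$.* We have $\Delta^{\rm pol}_ef_e=0$, and (17) gives
$$-\det(f_e,\Delta_ef_e)=-\frac{\varepsilon i}{8\pi\varphi_e^2}\det(f_e,f)^2+\frac{3\pi\varepsilon i}8\det(f_e,\hat f)^2.$$
By (21) and (7), this contributes
$$\frac{d_2^2}{16}+\frac{3d_3}8-\frac{3k_{e,3}}{16k}=\frac{\nabla_e^2\theta}{4\theta}+\frac{B_{ee}}4-\frac{3k_{e,3}}{16k}-\frac1{16}\bigl(B_{ee}+\nabla_e^2\log\theta\bigr).$$

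*The other endpoints.* By (18) and Fay's identity in the form (8), each $e'\ne e$ contributes
$$-\frac{\det(f_e,f_{e'})^2}{16\pi^2k_{e'}^2(e-e')^2}=-\frac{k}{16k_{e'}}\bigl(B_{ee'}+\nabla_e\nabla_{e'}\log\theta\bigr).$$

Adding these and comparing with (10), we find
$$\varepsilon\partial_e\log P(sJ)=\varepsilon\partial_eF-\frac1{16}\sum_{e'}\frac{k_e}{k_{e'}}\nabla_e\nabla_{e'}\log\theta+O(\nu/\delta).\tag{22}$$
Since $\varepsilon\partial_e\omega=\frac12k_ev_e$, the middle term is exactly the part of $\varepsilon\partial_eQ$ that comes from differentiating $\omega$.

It remains to bound $Q$ and the rest of its derivative. Lemma 4 gives $v_{e'}=O(\delta^{-1/2})$ and $1/k_{e'}=O(\lambda^{-1}\delta^{-1/2})$, so $Q=O(\nu)$. Since $k_e/k_{e'}=O(1)$, formulas (11) and (13) give
$$\partial_ev_{e'}=O(\delta^{-3/2}),\qquad\partial_e\log k_{e'}=O(1/\delta),\qquad\partial_e\tau=O(1/\delta).$$
The $\tau$-derivatives of $\nabla_\omega\log\theta$ are bounded, by the heat equation and Lemma 4(3). Hence the rest of $\partial_eQ$ is $O(\nu/\delta)$. ∎

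## 5. Proof of the theorem

Put $\mathcal E(s,J)=\log P(sJ)-F-Q$.

**Step 1: the remainder has a limit independent of $J$.** Since $\mathcal E$ depends only on $sJ$, Proposition 5 in regime (I) gives
$$s\,\partial_s\mathcal E=\sum_ee\,\partial_e\mathcal E=O(1/\lambda).$$
This is integrable against $ds/s$ at infinity. Hence, locally uniformly in $J$,
$$\mathcal E(s,J)=\Lambda_n+O(1/\lambda).\tag{23}$$
The set of configurations with given $n$ is convex, and $\partial_e\mathcal E\to0$ locally uniformly. So $\Lambda_n$ depends only on $n$ and the kernel.

For $n=0$ we compare with (1).

* For Airy, $q=z-e_0/2$. With $t=s|e_0|$ we get $F=-t^3/12-\frac18\log t$.
* For Bessel, $g=\sqrt{e_0-z}$ and $h_0=-\frac12\log(4e_0)$. With $t=se_0$ we get $F=-t/4+\alpha\sqrt t-\frac{\alpha^2}4\log(4t)+o(1)$.
* For sine, we set $F=Q=\mathcal E=0$ on the empty set.

Thus $\Lambda_0$ equals, respectively for sine, Airy and Bessel,
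$$0,\qquad\tfrac1{24}\log2+\zeta'(-1),\qquad\log\frac{\mathsf G(1+\alpha)}{(2\pi)^{\alpha/2}}+\frac{\alpha^2}2\log2.\tag{24}$$

**Step 2: pinching.** Let $J_\delta$ be the family of regime (II). Fix a large number $\ell$. Integrating Proposition 5 from $\delta=\ell/\lambda$ to $\delta_0$ gives
$$\mathcal E(s,J_{\delta_0})-\mathcal E(s,J_{\ell/\lambda})=O(1/\ell).\tag{25}$$
Also $Q=O(1/\ell)$ at $J_{\ell/\lambda}$. Both implied constants are independent of $\ell$ and $\lambda$.

Now let $\lambda\to\infty$ with $\delta=\ell/\lambda$. Since $\varepsilon\partial_eW=k_e^2/4$, Lemma 4(5) gives
$$W(J_\delta)-W(J_*)=-\int_0^\delta\sum_{e\text{ moving}}\frac{k_e^2}4\,d\delta'\longrightarrow-\frac12\sum_j\rho_j^2\ell^2.$$

The theta quotient in $F$ tends to $1$, and so does $k_{e_0}(J_\delta)/k_{e_0}(J_*)$. In the double sum, the terms joining different intervals cancel in the limit, because the two ends of each $I_j$ have opposite signs $\varepsilon$. By (12), the remaining terms belonging to $I_j$ are
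$$-\tfrac18\log(2\delta)-\tfrac18\log(2\lambda^2\rho_j^2\delta)+o(1)=-\tfrac14\log(2\rho_j\ell)+o(1).$$
Therefore
$$F(J_{\ell/\lambda})-F(J_*)\longrightarrow-\sum_j\Bigl(\tfrac12\rho_j^2\ell^2+\tfrac14\log(2\rho_j\ell)\Bigr).\tag{26}$$

**Step 3: the small intervals decouple.** We claim that for fixed $\ell$,
$$\frac{P(sJ_{\ell/\lambda})}{P(sJ_*)}\longrightarrow\prod_jP_{\rm sine}\bigl((-\rho_j\ell,\rho_j\ell)\bigr).\tag{27}$$
By the Schur complement formula, the quotient is $\det(1-\mathcal R_*)$ on $L^2(\bigcup I_j)$, where
$$\mathcal R_*=K_s+K_s\mathbf 1_{J_*}(1-\mathbf 1_{J_*}K_s\mathbf 1_{J_*})^{-1}\mathbf 1_{J_*}K_s.$$
For sine, $\mathcal R_*=K_s$. For the other kernels, analytic continuation shows that $\mathcal R_*$ is given by (14) for the configuration $J_*$, also at points outside $J_*$.

Apply Section 3 to the fixed configuration $J_*$, with $r$ so small that the $x_j$ lie outside $\overline{\mathcal U_{e_0}}$. In the upper lens, $\Psi=C_2RN_*e^{\varphi_*\sigma_3}L$, where $\varphi_*=\lambda g_*+\alpha h_*$. So for real $x$ near $x_j$,
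$$\psi(x)=C_2\,\Xi(x)\begin{pmatrix}e^{\varphi_{*+}(x)}\\e^{-\varphi_{*+}(x)}\end{pmatrix},\qquad\Xi=RN_{*+}.$$
The matrix $\Xi$ has determinant one. Both $\Xi$ and $\Xi'$ are bounded uniformly in $\lambda$, since $R$ has no jump near $x_j$. For sine the same formula holds with $C_2=\Xi=I$.

The function $\varphi_{*+}$ is purely imaginary, and $\varphi_{*+}'(x_j+t/\lambda)=-i\lambda\rho_j+O(1)$ for bounded $t$. Hence, uniformly for $|t|,|t'|\le\ell$,
$$\frac1\lambda\mathcal R_*\Bigl(x_j+\frac t\lambda,\,x_l+\frac{t'}\lambda\Bigr)=\mathbf 1_{j=l}\frac{\sin\rho_j(t-t')}{\pi(t-t')}+O(1/\lambda).$$
By Hadamard's inequality, uniform convergence of kernels on a bounded set implies convergence of their Fredholm determinants. This proves (27).

**Step 4: the constant.** Combining (23), (25), (26) and (27) gives
$$\Lambda_n-\Lambda_0=\sum_j\Bigl[\log P_{\rm sine}\bigl((-\rho_j\ell,\rho_j\ell)\bigr)+\tfrac12\rho_j^2\ell^2+\tfrac14\log(2\rho_j\ell)\Bigr]+O(1/\ell).$$
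Let $\ell\to\infty$ and use (1). We obtain $\Lambda_n=\Lambda_0+n(c_0+\frac14\log2)$. Since $Q=O(1/\lambda)$ in regime (I),
$$\log P(sJ)=F+\Lambda_0+n\bigl(c_0+\tfrac14\log2\bigr)+O(1/\lambda).\tag{28}$$

Finally, $k_e=2\lambda|q(e)|\,|p'(e)|^{-1/2}$ for sine and Airy, while $k_e=\lambda|q(e)|\,|p'(e)|^{-1/2}(1+O(1/\lambda))$ for Bessel. Also $\sum_e\log|p'(e)|=2\sum_{e<e'}\log(e'-e)$. Substituting these identities and (24) into (28) gives (2). ∎
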